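\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CB}{\mathcal B}
\newcommand{\CP}{\mathcal P}
\newcommand{\CO}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\D}{\Delta}
\newcommand{\oX}{\mathring X}
\newcommand{\oR}{\mathring R}
\newcommand{\oP}{\mathring\Pi}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{A global Birkhoff--Bruhat chart for partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CP_K$ be a partial flag variety of a Kac--Moody group $G$ with simple roots indexed by $I$. Bao and He modeled its projected Richardson stratification locally on twisted Richardson varieties of a Kac--Moody group of rank $2|I|-|K|$. We give a global model in a group of rank $|I|+1$: the whole affine cone over $\CP_K$ embeds, with its stratification, into a single twisted Schubert cell. Slices of this embedding form a Birkhoff--Bruhat atlas. For any Coxeter group, the poset of strata with a minimum adjoined becomes a convex subset of a twisted Bruhat order.

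We then prove optimality. Let $G$ be of indecomposable type and $K\ne I$. The twist can be removed if and only if $G$ is of finite type or $K=\emptyset$. The charts can be taken to be entire twisted cells if and only if $K$ is of finite type. If $G$ is of infinite type and $K\neq\emptyset$, then $|I|+1$ is the least rank of a torus-equivariant atlas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partial flag varieties and their atlases}
Let $G$ be a symmetrizable Kac--Moody group over an algebraically closed field, with maximal torus $T$, Weyl group $W$ and simple roots indexed by $I$. We call $|I|$ the rank of $G$. For $K\subset I$, the partial flag variety $\CP_K$ is stratified by the open projected Richardson varieties $\oP_{v,w}$, indexed by a poset $Q_K$.

A \emph{Birkhoff--Bruhat atlas} identifies these strata locally with strata of a full flag variety. It consists of a Kac--Moody group $\tilde G$, a subset $J$ of its simple roots, and embeddings of open pieces of $\CP_K$ into the flag variety of $\tilde G$ that take strata to open $J$-Richardson varieties. The set $J$ is the \emph{twist}. For $J=\emptyset$ the models are ordinary Richardson varieties.

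\subsection{Earlier work}
For $G$ of finite type, He, Knutson and Lu \cite{HKL} constructed an untwisted atlas whose charts are entire Schubert cells. Other untwisted atlases in finite type are due to Galashin, Karp and Lam \cite{GKL}, who use the loop group, and to Huang \cite{Hu}.

For arbitrary $G$, Bao and He \cite[Theorem 3.2]{BH21} constructed a Birkhoff--Bruhat atlas by gluing two copies of the Dynkin diagram along $K$. Their atlas group has rank $2|I|-|K|$. When $W_K$ is finite they gave a second atlas, whose charts are entire $J$-Schubert cells \cite[Theorem 5.2 and its proof]{BH21}. Twisted Richardson varieties have since been used to prove regularity theorems in total positivity \cite{BH24,HX1}. He and Xie \cite{HX2} recently constructed an untwisted atlas for the wonderful compactification of a semisimple group.

\subsection{A global chart}
Choose a dominant weight $\lambda$ with stabilizer $W_K$, and let $C$ be the affine cone over $\CP_K$ in the corresponding projective embedding. Add one vertex $\infty$ to the Dynkin diagram, with $\langle\alpha_i^\vee,\alpha_\infty\rangle=-\langle\alpha_i^\vee,\lambda\rangle$ for $i\in I$. This gives a group $\hat G$ with Weyl group $\hat W$ and flag variety $\hat\CB$ (see \S\ref{sec:hat}). Put
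\[
\nu(v,w)=v\,s_\infty\,w^{-1}\in\hat W .
\]

\begin{theorem}\label{thm:A}
Let $G$ and $K$ be arbitrary.
\begin{enumerate}
\item There is a closed embedding $\Phi$ of $C$ into the opposite $I$-Schubert cell ${}^I\oX_e\subset\hat\CB$. It sends the vertex to ${}^I\oR_{e,e}$, and for every $(v,w)\in Q_K$ it maps the punctured cone over $\oP_{v,w}$ isomorphically onto the open $I$-Richardson variety ${}^I\oR_{e,\nu(v,w)}$.
\item Slices of $\Phi$ form a $T$-equivariant Birkhoff--Bruhat atlas for $\CP_K$. Its atlas group is $\hat G$, of rank $|I|+1$.
\end{enumerate}
\end{theorem}

Thus a single chart contains the cone over every stratum in its entirety. The vertex accounts for the extra minimum in $\hat Q_K=Q_K\sqcup\{\hat0\}$.

\begin{theorem}\label{thm:B}
For any Coxeter group $W$, the map $\nu$, extended by $\hat 0\mapsto e$, identifies $\hat Q_K$ with a convex subset of $\hat W$ in the $I$-twisted Bruhat order. If $W$ is finite, then $\hat Q_K$ is isomorphic to an ordinary Bruhat interval of $\hat W$.
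\end{theorem}

Thinness and EL-shellability of $\hat Q_K$, proved in \cite{Wi,BH21} with a separate argument for $\hat0$, now follow directly from Dyer's results \cite{Dy92}.

The construction has several precursors. Brion and Polo \cite{BP} found cones over flag varieties as slices of Schubert varieties in finite type. Chen and Dyer \cite{CD} used double cosets such as $Ws_\infty W$ to describe Borel orbits in group compactifications. Vertices are also added to the diagram in \cite{BH22,HX2}. Our point is that the twisted cells cut out exactly the projected Richardson stratification on the cone.

\subsection{Optimality}
One would like to remove the twist, to have entire cells as charts for every $K$, and to lower the rank again. The dimension count that rules out an atlas as in \cite{HKL} in infinite type excludes none of these. We show that all three fail.

\begin{theorem}\label{thm:C}
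Suppose that the Dynkin diagram of $G$ is connected, $W$ is infinite and $\emptyset\ne K\ne I$. Consider any Birkhoff--Bruhat atlas for $\CP_K$, with group $\tilde G$ and twist $J$.
\begin{enumerate}
\item The group $\tilde W_J$ is infinite. In particular $J\ne\emptyset$.
\item If the image of each chart is an entire $J$-Schubert cell or an entire opposite $J$-Schubert cell, then $W_K$ is finite.
\item If the atlas is equivariant, then $\tilde G$ has rank at least $|I|+1$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:D}
Suppose that the diagram of $G$ is connected and $K\ne I$. Then $\CP_K$ has an atlas with $J=\emptyset$ if and only if $W$ is finite or $K=\emptyset$. It has an atlas whose charts are entire cells if and only if $W_K$ is finite.
\end{cor}

Equivariance is a customary requirement on atlases (see \cite{El}). It is used only in part (3), and we do not know whether it can be dropped there.

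\subsection{Organization}
Section 2 collects the facts we use. Theorem \ref{thm:A} is proved in Section 3. Section 4 proves Theorem \ref{thm:B} and an indecomposability property of $Q_K$. Section 5 proves Theorem \ref{thm:C}, and Section 6 gives examples.

\section{Preliminary}

\subsection{Kac--Moody groups}
As in \cite{BH21}, a Kac--Moody group is the minimal group over an algebraically closed field $\kk$ attached to a symmetrizable matrix of finite size, and flag varieties are ind-varieties. Flag varieties do not depend on the root datum. We therefore assume that the simple roots are part of a basis of the character lattice $X$ of $T$, and likewise for the simple coroots.

We write $\D=\D^+\sqcup\D^-$ for the real roots, $U_\alpha$ for the root subgroups, $x_i,y_i$ for the pinning and $B^\pm=TU^\pm$ for the Borel subgroups. For $J\subset I$ we have $P_J^\pm=L_J\ltimes U_{P_J^\pm}$, the subgroups $B_J^\pm,U_J^\pm$ of $L_J$, its real roots $\D_J$, and the set $W^J$ of minimal representatives of $W/W_J$. We write $z$ also for the point $\dot zB^+$ of $\CB=G/B^+$.

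\subsection{Twisted Bruhat orders}
Let $\Psi_J=\D_J^-\sqcup(\D^+\setminus\D_J)$. Draw an \emph{arrow} $z\to s_\beta z$, with label $\beta$, whenever $\beta\in\Psi_J$ and $z^{-1}\beta>0$. The arrows generate the twisted Bruhat order $\le_J$. For $p,p'\in W_J$ and $q,q'\in W^J$, \cite[Proposition 4.6]{BH21} gives
\begin{equation}\label{eq:order}
p'q'^{-1}\le_J pq^{-1}\iff p\le p'u\text{ and }q'u\le q\text{ for some }u\in W_J.
\end{equation}
Put $N(z)=\D^+\cap z\D^-$ and $\ell_J(z)=|N(z)\setminus\D_J|-|N(z)\cap\D_J|$, so that $\ell_J(pq^{-1})=\ell(q)-\ell(p)$. The order $\le_J$ is graded by $\ell_J$, thin and EL-shellable \cite[Propositions 1.7, 2.5, 3.9]{Dy92}. Here thin means that each interval of length two has four elements; we call such an interval a \emph{diamond}. Covers are written $\lessdot$. All this holds for any Coxeter group.

Right multiplication by a simple reflection $s$ preserves all arrows other than those joining some $z$ to $zs$. Hence
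\begin{equation}\label{eq:lift}
z\mapsto\min(z,zs)\quad\text{and}\quad z\mapsto\max(z,zs)\quad\text{preserve }\le_J .
\end{equation}

\subsection{Twisted Richardson varieties}\label{sec:tw}
Let ${}^JB^\pm=B_J^\mp U_{P_J^\pm}$ and
\[
{}^J\oX^w={}^JB^+\dot wB^+/B^+,\qquad {}^J\oX_v={}^JB^-\dot vB^+/B^+,\qquad {}^J\oR_{v,w}={}^J\oX_v\cap{}^J\oX^w .
\]
We drop the circle for closures, and drop $J$ when it is empty. We use the following facts.

(a) Each of the two families of cells partitions $\CB$. We have ${}^JX^w=\bigsqcup_{z\le_Jw}{}^J\oX^z$ and ${}^JX_v=\bigsqcup_{z\ge_Jv}{}^J\oX_z$, and ${}^J\oR_{v,w}\neq\emptyset$ if and only if $v\le_Jw$. See \cite[Theorems 1, 4]{BD} and \cite[Proposition 2.4]{BH21}.

(b) The open set $\CO_z=\dot zU^-B^+/B^+$ contains ${}^J\oX^z$ and ${}^J\oX_z$. There is a $T$-equivariant isomorphism
\[
(\gamma^+,\gamma^-):\CO_z\xrightarrow{\ \sim\ }{}^J\oX^z\times{}^J\oX_z,\qquad \gamma^\pm(p)\in{}^JB^\mp p .
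\]
It maps $\CO_z\cap{}^J\oR_{v,w}$ onto ${}^J\oR_{v,z}\times{}^J\oR_{z,w}$. See \cite[Lemma 2.2]{KWY} and \cite[\S3.3]{BH24}. The construction uses only the factorization of $\dot zU^-\dot z^{-1}$ in the proof of \cite[Proposition 2.4]{BH21}, so it applies over $\kk$.

(c) Taking closures in (b) and using (a) gives ${}^JR_{v,w}={}^JX_v\cap{}^JX^w$.

(d) For each arrow $z\to s_\beta z$ there is a $T$-stable curve $\mathbb P^1$ joining $z$ and $s_\beta z$, with open orbit in ${}^J\oR_{z,s_\beta z}$. Its tangent weight at an endpoint $y$ is the root $\gamma=\pm\beta$ with $y^{-1}\gamma<0$. There are no other irreducible $T$-stable curves, since $\oX^w\cong\prod_{\beta\in N(w)}U_\beta$ (cf.\ \cite{Ca}).

(e) If $W_J$ is finite with longest element $w_J$, then $\dot w_J$ conjugates ${}^JB^\pm$ to $B^\pm$. So it carries ${}^J\oR_{v,w}$ to $\oR_{w_Jv,w_Jw}$. For any Coxeter group with $W_J$ finite, $v\le_Jw$ if and only if $w_Jv\le w_Jw$.

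\subsection{Dihedral cosets}
A \emph{plane} is a two-dimensional subspace $E\subset X\otimes\mathbb R$ spanned by real roots. Let $W_E$ be generated by the reflections in $\D\cap E$. Given $J$, define the \emph{level} of $z\in W$ by
\[
h_E(z)=|(N(z)\cap E)\setminus\D_J|-|N(z)\cap E\cap\D_J| .
\]

\begin{lemma}\label{lem:plane}
The group $W_E$ is dihedral of order $2m$, with $m\in\{2,3,4,6,\infty\}$. The levels on a coset $W_Ez$ are $m+1$ consecutive integers. A highest or lowest level contains one element, and every other level contains two. For $y,y'$ in the coset, $y\to y'$ if and only if $h_E(y')-h_E(y)$ is positive and odd.
\end{lemma}

\begin{proof}
By the theory of reflection subgroups \cite{Dy90,Dy91}, $W_E$ is a Coxeter group with positive roots $\D^+\cap E$. Its simple roots pair nonpositively and lie in a pointed plane cone, so they are the two extreme positive roots. The group is crystallographic, which restricts $m$. For each $z$ there is a unique $z_E\in W_E$ with inversion set $N(z)\cap E$, and $z\mapsto z_E$ is a $W_E$-equivariant bijection from each coset to $W_E$.

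The set $\D_J\cap E$ is empty, or $\{\pm\beta\}$ with $\beta$ extreme, or all of $\D\cap E$. Accordingly $\Psi_J\cap E$ is $\D^+\cap E$, $s_\beta(\D^+\cap E)$ or $\D^-\cap E$. In terms of the length $\ell_E$ of $W_E$, the level $h_E(z)$ is $\ell_E(z_E)$, $\ell_E(s_\beta z_E)-1$ or $-\ell_E(z_E)$. So the arrows on the coset form the Bruhat graph of a dihedral group or its reverse.
\end{proof}

A \emph{block} consists of six elements $z;\ p_1,p_2;\ q_1,q_2;\ z'$ on four consecutive levels of such a coset, with the eight arrows $z\to p_i\to q_j\to z'$.

\begin{lemma}\label{lem:block}
If six distinct elements of $W$ are joined by eight arrows in the pattern of a block, with any orientations, then the eight labels lie in one plane.
\end{lemma}

\begin{proof}
For nonproportional real roots $\alpha,\beta$, the image of $s_\alpha s_\beta-1$ is their span. Hence the labels of a $4$-cycle lie in the plane spanned by any two adjacent labels. Apply this to the cycles $zp_1q_1p_2$, $p_1q_1p_2q_2$ and $p_1q_1z'q_2$. Each shares two adjacent edges with the next.
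\end{proof}

\begin{lemma}\label{lem:inf}
Among any more than $|GL(X/3X)|$ positive real roots, some two span a plane $E$ with $W_E$ infinite.
\end{lemma}

\begin{proof}
Two of the reflections agree modulo $3$. Their product has infinite order, since the kernel of $GL(X)\to GL(X/3X)$ is torsion free (Minkowski).
\end{proof}

\section{A global Birkhoff--Bruhat chart}

\subsection{Definitions}
Let $\CP_K=G/P_K^+$ and $Q_K=\{(v,w)\in W\times W^K\mid v\le w\}$, ordered by
\[
(v',w')\preceq(v,w)\iff v\le v'u\text{ and }w'u\le w\text{ for some }u\in W_K .
\]
For $y=(v,w)$ let $\oP_y$ be the image of $\oR_{v,w}$ in $\CP_K$. These sets partition $\CP_K$, and the closure of $\oP_y$ is $\Pi_y=\bigsqcup_{y'\preceq y}\oP_{y'}$; see \cite{KLS} and \cite[\S3.2]{BH21}. The minimal strata are the points $r=\dot rP_K^+$ for $r\in W^K$. Their neighborhoods $U_r=\dot rU_{P_K^-}P_K^+/P_K^+\cong U_{P_K^-}$ cover $\CP_K$. A cocharacter of $T$ contracts $U_r$ to $r$, so $U_r$ lies in every $T$-stable open neighborhood of $r$.

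Following \cite[\S3.1]{BH21}, a Birkhoff--Bruhat atlas consists of a Kac--Moody group $\tilde G$, a subset $J$ of its index set $\tilde I$, an open cover of $\CP_K$ by neighborhoods $U$ of the points $r$, and for each $U$ a \emph{chart} $c:U\to\tilde\CB$. A chart is an isomorphism onto a locally closed sub-ind-variety which maps each nonempty $U\cap\oP_y$ onto an open $J$-Richardson variety.

The atlas is \emph{equivariant} if each $U$ is $T$-stable and each $c$ is equivariant for some homomorphism $T\to\tilde T_{\rm ad}$. Here $\tilde T_{\rm ad}$ is the adjoint torus, of dimension $|\tilde I|$.

\subsection{The Kac--Moody group $\hat G$}\label{sec:hat}
Let $n_i=\langle\alpha_i^\vee,\lambda\rangle$, so that $n_i=0$ exactly for $i\in K$. Choose positive integers $d_i$ with $d_i\langle\alpha_i^\vee,\alpha_j\rangle$ symmetric. Extend the Cartan matrix to $I\sqcup\{\infty\}$ by
\[
\langle\alpha_i^\vee,\alpha_\infty\rangle=-n_i,\qquad\langle\alpha_\infty^\vee,\alpha_i\rangle=-d_in_i .
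\]
The new matrix is symmetrizable, with $d_\infty=1$. Let $\hat G$ be its group. After changing the root datum of $G$, we may assume that $G$ is the Levi subgroup $\hat L_I$ and that $\lambda=-\alpha_\infty$.

Write $\hat P=\hat P_I^+$, and let $N^\pm$ be the unipotent radical of $\hat P_I^\pm$. Then $G$ normalizes $N^\pm$, and ${}^I\hat B^+=B^-N^+$. The orbit map $N^-\to{}^I\oX_e$ is an isomorphism \cite[Lemma 2.3]{BH21}.

Let $\hat V$ be the Weyl module of $\hat G$ with highest weight vector $\xi$ of weight $\omega$, where $\langle\alpha_j^\vee,\omega\rangle=\delta_{j,\infty}$. The group $G$ acts on $\xi$ by a character. Let $V\subset\hat V$ be the sum of the weight spaces with weights in $\omega-\alpha_\infty+\mathbb Z\D$. Let $G$ act on $V$ by the given action divided by this character. The integral form of $V$ is generated by $\eta=f_\infty\xi$ under divided powers of the $f_i$, $i\in I$. So $V$ is the Weyl module of $G$ with highest weight $\lambda$, and
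\[
C=\{a\,g\eta\mid a\in\kk,\ g\in G\}\subset V .
\]
We use the standard fact that the highest weight orbit maps $\CP_K\to\mathbb P(V)$ and $\hat G/\hat P\to\mathbb P(\hat V)$ are closed embeddings \cite{Mat}, \cite[Chapters VII, VIII]{Kum}. The set $U_r$ is the locus where the coordinate of weight $r\lambda$ is nonzero.

\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item For $p\in P_K^+$ we have $p\,y_\infty(a)\,p^{-1}=y_\infty(\lambda(p)a)$.
\item $y_\infty(\kk^\times)B^+\subset N^+\dot s_\infty B_K^+N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\D^+$, no $i\alpha-j\alpha_\infty$ with $i,j>0$ is a root, so $U_\alpha$ commutes with $U_{-\alpha_\infty}$. For $k\in K$ the groups $U_{\pm\alpha_k}$ commute with $U_{\pm\alpha_\infty}$. This gives (1), and shows that $\dot s_\infty$ commutes with $U_K^+$.

If $\alpha\in\D^+\setminus\D_K$, then $s_\infty\alpha$ has positive $\alpha_\infty$-coefficient, so $U_{s_\infty\alpha}\subset N^+$. Thus $\dot s_\infty U^+\dot s_\infty^{-1}$ lies in the group $N^+U_K^+$, and $\dot s_\infty B^+\subset N^+\dot s_\infty B_K^+$. Now (2) follows from the rank one relation $y_\infty(\kk^\times)\subset N^+\dot s_\infty TN^+$.
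\end{proof}

\subsection{The embedding of the cone}
Define
\[
\Phi:C\to{}^I\oX_e,\qquad\Phi(a\,g\eta)=g\,y_\infty(a)\,g^{-1}\hat B^+ .
\]
By Lemma \ref{lem:comm}(1) this is well defined. It is $T$-equivariant and $\Phi(0)=e$.

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The projection identifies ${}^I\oX_e\cong N^-$ with the open cell of $\hat G/\hat P$. Hence $n\hat B^+\mapsto n\xi-\xi$ is an embedding of ${}^I\oX_e$ into $\hat V$. Since $y_\infty(a)\xi=\xi+a\eta$, this embedding sends $\Phi(\zeta)$ to $\zeta$ for all $\zeta\in C$. As $C$ is closed in $\hat V$, the map $\Phi$ is a closed embedding.

We show that

(a) $\Phi(C\setminus\{0\})={}^I\oX_e\cap\hat P\dot s_\infty\hat P/\hat B^+$.

The inclusion $\subset$ is clear. Conversely let $n\in N^-\cap\hat P\dot s_\infty\hat P$. Since $\hat P\dot s_\infty\hat P=G\,U_{\alpha_\infty}\dot s_\infty\hat P$, we have $g^{-1}ng\hat P=x_\infty(b)\dot s_\infty\hat P$ for some $g\in G$ and $b\in\kk$. The left side lies in the open cell, so $b\neq0$ and the right side is $y_\infty(a)\hat P$ for some $a\neq 0$. As $N^-\cap\hat P=\{1\}$, we get $n=g\,y_\infty(a)g^{-1}$. This proves (a).

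A nonzero point of $C$ over $\oP_{v,w}$ has the form $a\,g\eta$ with $a\ne0$ and $g\in B^-\dot vB^+\cap B^+\dot wB^+$. We have $\dot wB_K^+\dot w^{-1}\subset B^+$ because $w\in W^K$. So Lemma \ref{lem:comm} gives
\begin{align*}
g\,y_\infty(a)\,g^{-1}&\in B^-\dot v\,y_\infty(\kk^\times)B^+\,\dot w^{-1}B^+\\
&\subset B^-\dot v\,N^+\dot s_\infty B_K^+N^+\,\dot w^{-1}B^+\ \subset\ B^-N^+\,\dot v\dot s_\infty\dot w^{-1}\hat B^+ .
\end{align*}
Thus the punctured cone over $\oP_{v,w}$ maps into ${}^I\oR_{e,\nu(v,w)}$. These varieties lie in the right side of (a). They are pairwise disjoint, because $\nu$ is injective (\S\ref{sec:comb}(a) below). By (a), each of the inclusions is an equality.
\end{proof}

\subsection{The atlas}
\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $r\in W^K$ and $x=\nu(r,r)$. Choose a cocharacter $\chi$ of $T$ with $\langle\chi,\alpha_i\rangle=0$ for $i\in I$ and $\langle\chi,\lambda\rangle=1$. It acts on $C$ by scalar multiplication. By part (1), ${}^I\oR_{e,x}=\Phi(\kk^\times\dot r\eta)$, and $\chi$ acts simply transitively on it.

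The set $O=\Phi^{-1}(\CO_x)$ is open and $T$-stable, and it contains $\kk^\times\dot r\eta$. So it contains the punctured cone over $U_r$. Conversely, on $\CO_x$ the coordinate of $\hat V$ of weight $x\omega=\omega+r\lambda$ does not vanish. Hence $O$ equals the punctured cone over $U_r$.

By \S\ref{sec:tw}(b), $(\gamma^+,\gamma^-)\circ\Phi$ is a closed embedding of $O$ into ${}^I\oR_{e,x}\times{}^I\oX_x$. It maps the part of $O$ over $\oP_y$ onto ${}^I\oR_{e,x}\times{}^I\oR_{x,\nu(y)}$. The first component $\gamma^+\Phi$ is $\chi$-equivariant, so it trivializes the $\kk^\times$-bundle $O\to U_r$. Let $\iota:U_r\to O$ be the section on which it takes the value $\Phi(\dot r\eta)$. Then
\[
c_r=\gamma^-\circ\Phi\circ\iota:U_r\to{}^I\oX_x
\]
is a closed embedding, and $c_r(U_r\cap\oP_y)={}^I\oR_{x,\nu(y)}$ for all $y\in Q_K$. It is equivariant for $t\mapsto t\,\chi((r\lambda)(t))^{-1}$, since this element fixes $\dot r\eta$ and acts on $\CP_K$ as $t$ does.
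\end{proof}

\section{The combinatorial model}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:comb}
In this subsection $W$ is any Coxeter group. The Coxeter group $\hat W$ has one more generator $s_\infty$, which commutes with $s_i$ exactly when $i\in K$.

For $\alpha\in\D^+\setminus\D_K$ and any $w\in W$, the root $ws_\infty\alpha$ has positive $\alpha_\infty$-coefficient and so is positive. Hence $ws_\infty\in\hat W^I$ for $w\in W^K$. It follows that

(a) $\nu:W\times W^K\to Ws_\infty W$ is a bijection, and $\ell_I(\nu(v,w))=\ell(w)-\ell(v)+1$.

Next let $w,w'\in W^K$ and $u\in W$. We show that

(b) $w's_\infty u\le ws_\infty$ if and only if $u\in W_K$ and $w'u\le w$.

The condition is clearly sufficient. If $w's_\infty u\le ws_\infty$, then the subword property gives $w's_\infty u=w''s_\infty$ with $w''\le w$. Suppose $u\notin W_K$. Then $u\alpha<0$ for some $\alpha\in\D^+\setminus\D_K$. So $w's_\infty u\alpha<0$, while $w''s_\infty\alpha>0$, a contradiction. Thus $u\in W_K$ and $w''=w'u$. This proves (b).

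By \eqref{eq:order} and (b), $\nu(v',w')\le_I\nu(v,w)$ if and only if $v\le v'u$ and $w'u\le w$ for some $u\in W_K$. By \eqref{eq:order} again, $e\le_I\nu(v,w)$ if and only if $v\le w$, and $e$ is the only element $p\in W$ with $e\le_Ip$. So $\nu$ is a poset isomorphism
\[
\hat Q_K\xrightarrow{\ \sim\ }\{z\in W\cup Ws_\infty W\mid e\le_Iz\}.
\]
By \eqref{eq:order} and the subword property, $W\cup Ws_\infty W$ is a lower set for $\le_I$. Hence the image is convex. If $W$ is finite, then $\hat Q_K$ has a maximum, and \S\ref{sec:tw}(e) turns the image into a Bruhat interval. \qed

\subsection{Large elements}
For the rest of this section, $W$ is an infinite Weyl group with connected diagram and $K\ne I$. An \emph{$i$-move} replaces $w\in W^K$ by $s_iw$, and is allowed when $\langle\alpha_i^\vee,w\lambda\rangle>0$. Then $s_iw\in W^K$ and $s_iw>w$. These are the moves of the well-known numbers game.

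Call $w\in W^K$ \emph{$m$-large} if every $w'\le w$ with $\ell(w)-\ell(w')\le3$ lies above all elements of length at most $m$.

\begin{lemma}\label{lem:large}
For every $m$, any element of $W^K$ can be taken to an $m$-large element by a sequence of moves.
\end{lemma}

\begin{proof}
Some move is always allowed. Otherwise $w\lambda$ is antidominant and $W\lambda$ is finite, whereas $W^K$ is infinite \cite[Proposition 4.2]{De}.

Let $S(w)\neq\emptyset$ be the set of indices occurring in sequences of moves from $w$. We claim that $S(w)=I$. The set can only shrink under moves, so we may assume that it no longer changes. If it is proper, choose adjacent vertices $j\in S(w)$ and $i\notin S(w)$. We can make arbitrarily many $j$-moves. Each raises the integer $\langle\alpha_i^\vee,w\lambda\rangle$, and no move with index other than $i$ lowers it. So an $i$-move is eventually allowed, a contradiction.

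We can therefore reach an element with a reduced word containing any prescribed word as a subword. Prescribe four copies, one after another, of a word that contains reduced words of all elements of length at most $m$. Deleting at most three letters leaves one copy intact.
\end{proof}

\subsection{Indecomposability}
For $r\in W^K$ let $Q_K^r=\{y\in Q_K\mid y\succeq(r,r)\}$. This poset is infinite and directed, and the elements $(e,w)$ are cofinal in it. From the definition of $\preceq$, for $u\le w$ we have
\begin{equation}\label{eq:dual}
[(u,w),(e,w)]=\{(v,w)\mid v\le u\}\cong[e,u]^{\op}.
\end{equation}

\begin{prop}\label{prop:indec}
Suppose that $K\ne\emptyset$ and that $r$ is $3$-large. Then $Q_K^r$ is not a product of two posets that both have more than one element.
\end{prop}

\begin{proof}
Suppose $P=Q_K^r$ is a product of two posets. Color each cover by the coordinate that it changes. Opposite sides of a diamond have the same color. Hence six elements joined by eight covers in the pattern of a block carry a single color. If both colors occur in an interval, then both occur on each of its maximal chains, and both occur among the covers at its top.

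By \S\ref{sec:comb} we identify $P$ with $\{z\in Ws_\infty W\mid z\ge_I\nu(r,r)\}$. In Steps 1 and 2, elements of $Ws_\infty W$ are compared in the order $\le_I$.

\emph{Step 1. For $i\in I$, all covers $z\lessdot zs_i$ in $P$ have the same color $\kappa_i$.}

Write $s=s_i$ and $P'=\{z\in P\mid z<zs\}$. By \eqref{eq:lift} the set $P'$ is directed, so it suffices to compare elements $z<z'$ of $P'$. If $z\lessdot z'$, then $z,z',zs,z's$ form a diamond by \eqref{eq:lift}, and we are done. Otherwise thinness gives $y\ne zs$ with $z<y<z'$. Then $\min(y,ys)$ lies in $P'$ strictly between $z$ and $z'$, and we use induction on $\ell_I(z')-\ell_I(z)$.

\emph{Step 2. The color $\kappa=\kappa_i$ does not depend on $i$.}

Let $w$ be $\ell(r)$-large and $z=\nu(e,w)$. Suppose that $\nu(v',w')\le z$ and that their ranks differ by at most $3$. Then $w'\le w$ and $\ell(v')+\ell(w)-\ell(w')\le3$. So $v'\le r\le w'$, and $\nu(v',w')\in P$.

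Let $i,j$ be adjacent. The set $z\langle s_i,s_j\rangle$ is a coset as in Lemma \ref{lem:plane}, for the plane $E$ spanned by $z\alpha_i$ and $z\alpha_j$. It has at least four levels, and $\ell_I-h_E$ is constant on it. It contains a chain $z_0\lessdot z_0s\lessdot z_0st\lessdot z_0sts$ through $z$, with $\{s,t\}=\{s_i,s_j\}$. We have just seen that $z_0\in P$. So the block containing this chain lies in $P$, and $\kappa_i=\kappa_j$. Step 2 follows because the diagram is connected.

\emph{Step 3. All covers have color $\kappa$.}

Fix $k\in K$. Let $r=w_0,w_1,\dots,w_n=w$ be a sequence of moves with $w\ge rs_k$. By Lemma \ref{lem:large} such elements $(e,w)$ are cofinal in $P$. The covers $(e,w_l)\lessdot(e,w_{l+1})$ have color $\kappa$ by Steps 1 and 2. Hence so do all covers in $[(e,r),(e,w)]$. Since $rs_k\le w$, one of these is $(s_k,w)\lessdot(e,w)$. The diamonds
\[
\{(s_k,w_l),\ (e,w_l),\ (s_k,w_{l+1}),\ (e,w_{l+1})\}
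\]
now show that $(s_k,r)\lessdot(e,r)$ has color $\kappa$.

For adjacent $i,j$, the interval $[(s_is_js_i,r),(e,r)]$ has the pattern of a block. So $(s_i,r)\lessdot(e,r)$ has color $\kappa$ for every $i\in I$. These are all the covers at the top of $[(r,r),(e,r)]$, so that interval has only the color $\kappa$. Hence the same holds for $[(r,r),(e,w)]$, and so for $P$.
\end{proof}

\section{Optimality of the atlas}

\subsection{A singularity criterion}
In this subsection all orders, arrows and levels are untwisted. Call $u\in W$ \emph{long} if $u\in W_E$ and $h_E(u)=7$ for some plane $E$. By Lemma \ref{lem:inf}, every infinite standard parabolic subgroup of $W$ contains a long element.

\begin{prop}\label{prop:sing}
Let $u'\in W$ lie above a long element. Let $[a,b]$ be a Bruhat interval in the Weyl group $\tilde W$ of any Kac--Moody group. If $[a,b]\cong[e,u']^{\op}$, then $\oX_a\cap X^b$ is singular at $a$.
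\end{prop}

\begin{proof}
By \S\ref{sec:tw}(b) we must show that $X^b$ is singular at $a$. If $X^b$ is smooth at $a$, then it is smooth along $\oX^z$ for all $z\in[a,b]$. So we may assume that $u'=u$ is itself long, with plane $E_0$. Let $f:[e,u]\to[a,b]$ be an anti-isomorphism.

\emph{Step 1. If $z\to z'$ in $[e,u]$, then $f(z')\to f(z)$.}

This is Dyer's argument that the order determines the Bruhat graph \cite[Proposition 3.3]{Dy91}. Use induction on $\ell(z')-\ell(z)$, the case of a cover being clear. Let $\beta$ be the label of $z\to z'$. Every other positive real root lies in exactly one plane containing $\beta$, so
\[
\ell(z')-\ell(z)-1=\sum_{E\ni\beta}\bigl(h_E(z')-h_E(z)-1\bigr).
\]
If the arrow is not a cover, then $h_E(z')-h_E(z)\ge3$ for some $E\ni\beta$. Let $p_1,p_2$ and $q_1,q_2$ be the elements of $W_Ez$ one and two levels above $z$. The eight arrows $z\to p_i\to q_j\to z'$ are shorter than $z\to z'$, so their images are arrows. By Lemma \ref{lem:block} the labels of the images lie in a plane. Thus $f(z)f(z')^{-1}$ is a product of three reflections of a dihedral group, and so is a reflection.

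\emph{Step 2. For some plane $E$ of $\tilde W$, we have $b\in\tilde W_Ea$ and $h_E(b)-h_E(a)\ge7$.}

Choose $e=u_0\to u_1\to\dots\to u_7=u$ in $W_{E_0}$. Any three consecutive arrows belong to a block inside $[e,u]$. By Step 1 and Lemma \ref{lem:block}, the labels of their images lie in a plane. Consecutive labels are not proportional, so all seven lie in one plane $E$. Step 2 follows from Lemma \ref{lem:plane}, which also shows that $\tilde W_E$ is infinite.

\emph{Step 3. Comparison of tangent weights.}

Put $L=h_E(b)\ge7$. Number the elements of the coset as $z_k$, $k\in\mathbb Z$, like the chambers of a line, so that $h_E(z_k)=|k|$ and $z_L=b$. The real roots in $E$ are $\pm\rho_j$ for $j\in\mathbb Z$, where
\[
s_{\rho_j}z_k=z_{2j-1-k},\qquad z_k^{-1}\rho_j<0\iff k<j .
\]
Moreover $\rho_{j-1}+\rho_{j+1}$ equals $\sigma\rho_j$ or $\tau\rho_j$ according to the parity of $j$, for positive integers $\sigma,\tau$ with $\sigma\tau\ge4$. We have $z_k\le b$ for $|k|<L$, and $z_k\not\le b$ for $|k|>L$.

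Suppose that $X^b$ is smooth at $a$. Then it is smooth along the curve joining $z_{L-2}$ and $z_{L-1}$, since both lie above $a$. At a smooth fixed point $z$, a cocharacter contracts $X^b\cap\CO_z$ to $z$, so this neighborhood is equivariantly isomorphic to the tangent space. It contains only finitely many torus-stable curves, so the tangent weights are exactly the weights of these curves. By \S\ref{sec:tw}(d), the tangent weights lying in $E$ are
\begin{align*}
&-\rho_0,\ -\rho_1,\dots,-\rho_{L-2},\ \rho_{L-1}&&\text{at }z_{L-2},\\
&-\rho_1,\dots,-\rho_{L-1},\ \rho_L,\text{ and possibly }-\rho_0&&\text{at }z_{L-1}.
\end{align*}
The identity component of $\ker\rho_{L-1}$ fixes the curve pointwise, so it acts on the two tangent spaces with the same character. Hence the two lists agree modulo $\mathbb R\rho_{L-1}$. This forces $-\rho_0\equiv\rho_L\equiv-\rho_{L-2}$.

Write $\rho_{L-1-m}\equiv\mu_m\rho_{L-2}$ modulo $\mathbb R\rho_{L-1}$. The $\mu_m$ are integers with
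\[
\mu_{-1}=-1,\quad\mu_0=0,\quad\mu_1=1,\quad\mu_2\ge1,\quad\mu_{m+2}=(\sigma\tau-2)\mu_m-\mu_{m-2}.
\]
By induction $\mu_{m+2}>\mu_m$ for $m\ge0$, so $\mu_m\ge2$ for $m\ge3$. But we have just found $\mu_{L-1}=1$, a contradiction.
\end{proof}

\subsection{The shape of a chart}
Assume the hypotheses of Theorem \ref{thm:C}. By Lemma \ref{lem:large}, we can fix a $3$-large $r\in W^K$ that lies above a long element and has $\ell(r)>|GL(X/3X)|$. Let $c:U\to\tilde\CB$ be the chart at $r$. We use only this chart.

The set $c(\{r\})$ is a closed point and an open $J$-Richardson variety, so $c(r)=x$ for some $x\in\tilde W$. For $y\in Q_K^r$ the set $U\cap\oP_y$ is nonempty. Write its image as ${}^J\oR_{a(y),b(y)}$.

\begin{lemma}\label{lem:shape}
For $y\in Q_K^r$, the set $c(U\cap\Pi_y)$ is open in ${}^JR_{a(y),b(y)}$. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] $a\equiv x$, and $b$ is an isomorphism of $Q_K^r$ onto a convex subset of $(\tilde W,\le_J)$.
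\item[(ii)] $b\equiv x$, and $a$ is an anti-isomorphism of $Q_K^r$ onto such a subset.
\end{enumerate}
If $c(U)$ is an opposite $J$-Schubert cell, then (i) holds with image $\{z\ge_Jx\}$. If $c(U)$ is a $J$-Schubert cell, then (ii) holds with image $\{z\le_Jx\}$.
\end{lemma}

\begin{proof}
The set $c(U\cap\Pi_y)$ is locally closed and contains ${}^J\oR_{a(y),b(y)}$ as a dense subset. So it is an open neighborhood of $x$ in ${}^JR_{a(y),b(y)}$. By \S\ref{sec:tw}(c), it meets every ${}^J\oR_{a',b'}$ with
\[
a(y)\le_Ja'\le_Jx\le_Jb'\le_Jb(y).
\]
Each of these is therefore the image of some $U\cap\oP_{y'}$ with $y'\preceq y$. Since $c$ is a homeomorphism onto its image, the $y'$ that occur are exactly those in $[(r,r),y]$.

Thus $(a,b)$ identifies $[(r,r),y]$ with $[a(y),x]^{\op}\times[x,b(y)]$, the intervals being taken for $\le_J$. As $Q_K^r$ is directed, it is the product of the images of $a$ and $b$, and both images are convex. By Proposition \ref{prop:indec}, one of them is a point.

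If $c(U)$ is a cell, then it is ${}^J\oX_x$ or ${}^J\oX^x$. Every open $J$-Richardson variety in it is the image of a stratum and has $x$ in its closure. This gives the last two statements.
\end{proof}

\subsection{The twist}
\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Suppose that $\tilde W_J$ is finite. By \S\ref{sec:tw}(e) we may assume $J=\emptyset$. Since $[e,x]$ is finite, we are in case (i) of Lemma \ref{lem:shape}. Put $b_1=b(e,r)$. By \eqref{eq:dual} we have $[x,b_1]\cong[e,r]^{\op}$.

The variety $\Pi_{e,r}$ is the closure of the cell $B^+\dot rP_K^+/P_K^+$, so it is smooth at $r$. Hence $R_{x,b_1}$ is smooth at $x$, and so is its open subset $\oX_x\cap X^{b_1}$. This contradicts Proposition \ref{prop:sing}.
\end{proof}

\subsection{Entire cells}
\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
We first show that $c(U)\ne{}^J\oX_x$, whether or not $W_K$ is finite. The poset $Q_K^r$ has the following property.

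(a) Every $y\succeq(e,r)$ covers an element of $Q_K^r$ that is not above $(e,r)$.

Indeed, if $y=(v,w)$, then $v\le u$ and $ru\le w$ for some $u\in W_K$. For $i\notin K$ we have $v<s_iv\le ru$. So $(r,r)\preceq(s_iv,w)\lessdot y$. This element is not above $(e,r)$, because $s_iv\notin W_K$.

Suppose $c(U)={}^J\oX_x$. Then $Q_K^r\cong\{z\ge_Jx\}$, which is a product over the components of $\tilde I$. By Proposition \ref{prop:indec} we may assume that $\tilde I$ is connected. Since the poset is infinite, $\tilde W$ is infinite and $J\ne\tilde I$.

Write $b(e,r)=p_0q_0^{-1}$ with $p_0\in\tilde W_J$ and $q_0\in\tilde W^J$. By Lemma \ref{lem:large} there is an $m$-large $q\in\tilde W^J$, where $m=\ell(p_0)+\ell(q_0)+1$. Let $p'q'^{-1}$ be equal to or covered by $q^{-1}$. Then $q'\le q$ and $\ell(p')+\ell(q)-\ell(q')\le1$. Taking $u=p_0^{-1}p'$ in \eqref{eq:order} gives $p_0q_0^{-1}\le_Jp'q'^{-1}$. This contradicts (a).

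Now suppose that $c(U)={}^J\oX^x$ and that $W_K$ is infinite. By \eqref{eq:order}, $\tilde W_J$ is a lower set for $\le_J$, it meets $\{z\le_Jx\}$, and $\le_J$ restricts to the reverse Bruhat order on it. So there is $w_1\ge r$ in $W^K$ with $a(y)\in\tilde W_J$ for all $y\succeq(e,w_1)$.

Choose a long $u\in W_K$, and $w\in W^K$ with $w\ge w_1u$. Then $(e,w_1)\preceq(u,w)$. Put $p_1=a(u,w)$ and $p_2=a(e,w)$. By \eqref{eq:dual}, the ordinary Bruhat interval $[p_1,p_2]$ is isomorphic to $[e,u]^{\op}$.

The stratum $\oP_{u,w}$ lies in the open cell of $\Pi_{e,w}$. Hence ${}^JR_{p_2,x}$ is smooth along ${}^J\oR_{p_1,x}$. By \S\ref{sec:tw}(b) at $p_1$, the variety ${}^J\oX^{p_1}\cap{}^JX_{p_2}$ is smooth at $p_1$. It lies in $F=\tilde P_J^+/\tilde B^+=\tilde L_J/\tilde B_J^+$. For $p\in\tilde W_J$ we have ${}^J\oX^p=\oX_p\cap F$ and ${}^J\oX_p\cap F=\oX^p$. So this variety equals $\oX_{p_1}\cap X^{p_2}$, which contradicts Proposition \ref{prop:sing}.
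\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Both conditions are necessary by Theorem \ref{thm:C}(1) and (2). If $W$ is finite, then Theorem \ref{thm:A} and \S\ref{sec:tw}(e) give an untwisted atlas. If $K=\emptyset$, the identity map of $\CB$ serves as every chart. If $W_K$ is finite, the charts of \cite[Theorem 5.2]{BH21} are entire $J$-Schubert cells.
\end{proof}

\subsection{The rank}
\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Let $c$ be equivariant for $\theta:T\to\tilde T_{\rm ad}$, and suppose that $|\tilde I|\le|I|$. The set $U$ contains $U_r$. So it contains the line $L_\beta=U_\beta\cdot r$ for each $\beta$ in $\Sigma=r(\D^-\setminus\D_K)$. The set $\Sigma$ spans $\mathbb R\D$, because the diagram is connected and $K\ne I$. The kernel of $\theta$ acts trivially on every $L_\beta$, so $\dim\theta(T)\ge|I|$. Hence $\theta$ is surjective and $\theta^*$ is injective.

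The closure of $c(L_\beta)$ is therefore a $\tilde T$-stable curve. It joins $x$ to some $z_\beta=s_{\tilde\beta}x$, where $\theta^*\tilde\beta$ is proportional to $\beta$. Distinct $\beta$ give distinct $z_\beta$. Let $y_\beta\in Q_K^r$ index the stratum containing $L_\beta\setminus\{r\}$. By \S\ref{sec:tw}(d), in case (i) of Lemma \ref{lem:shape} we have $x\to z_\beta=b(y_\beta)$ for all $\beta$. In case (ii) we have $a(y_\beta)=z_\beta\to x$ for all $\beta$.

By Lemma \ref{lem:inf} there is a plane $E$, with $W_E$ infinite, that contains some $\beta_0\in N(r)\subset\Sigma$. It contains at most two roots of $r\D_K$, and $N(r)$ is finite. So $E\cap\Sigma$ contains infinitely many negative roots.

For $\beta\in E\cap\Sigma$, the roots $\tilde\beta$ lie in the plane $(\theta^*)^{-1}E$. So $x$ and these $z_\beta$ lie in one dihedral coset, and the levels of the $z_\beta$ are all on the same side of the level of $x$. Each level has at most two elements. Hence, for some negative $\beta$, the level of $z_\beta$ is farther from that of $x$ than the level of $z_{\beta_0}$ is. Lemmas \ref{lem:plane} and \ref{lem:shape} give $y_{\beta_0}\preceq y_\beta$.

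Since $L_{\beta_0}\subset B^+\cdot r$, we have $y_{\beta_0}=(v_0,r)$ with $v_0<r$. Since $L_\beta\subset B^-\cdot r$, we have $y_\beta=(v,w)$ with $v\in rW_K$. Now $y_{\beta_0}\preceq y_\beta$ gives $v\le v_0u$ for some $u\in W_K$. Projecting to $W^K$ gives $r\le v_0$, a contradiction.
\end{proof}

\section{Some examples}

\subsection{Grassmannians}
If $W$ is finite with longest element $w_I$, then Theorem \ref{thm:A} and \S\ref{sec:tw}(e) identify the cone over $\Pi_{v,w}$ with the ordinary Kazhdan--Lusztig variety
\[
\oX_{w_I}\cap X^{w_Ivs_\infty w^{-1}}\subset\hat\CB .
\]
For $\mathrm{Gr}(k,n)$ in its Pl\"ucker embedding, the new vertex is joined by a simple edge to vertex $k$ of $A_{n-1}$. This gives type $D_n$ for $\mathrm{Gr}(2,n)$, and type $E_n$ for $\mathrm{Gr}(3,n)$ with $n=6,7,8$. For instance, the poset of positroids in $\mathrm{Gr}(3,6)$, with a minimum adjoined, is a Bruhat interval of type $E_6$.

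\subsection{Projective space}
The standard charts of $\mathbb P^n$ are affine spaces stratified by coordinate subspaces. They are Schubert cells for $SL_2^{\,n}$, which has rank $n=|I|$. So Theorem \ref{thm:C}(3) needs $W$ to be infinite. The identity map of $\CB$ shows that it also needs $K\ne\emptyset$.

\subsection{Infinite type}
Let $G$ be of type $A_{n-1}^{(1)}$ and let $K$ be a single vertex. The atlas groups of \cite{BH21} have rank $2n-1$. The group $\hat G$ has rank $n+1$, which is the least possible for an equivariant atlas.

For the affine Grassmannian of $E_8$ in its basic embedding, $\hat G$ has type $E_{10}$. This space has an atlas by entire twisted cells, but no untwisted atlas. For $G$ of type $E_{10}$ and $K$ of type $E_8^{(1)}$, Theorem \ref{thm:A} gives an atlas of type $E_{11}$. In this case no atlas is untwisted, and no atlas consists of entire cells.

\end{document}
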